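# Stresses of graphs with an excluded minor: sharp asymptotics and the case K₉

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevo proved that $K_t$-minor-free graphs are generically $(t-2)$-stress free for $t\le6$. Albar and Gonçalves treated $t=7,8$. We show that the least dimension in which all $K_t$-minor-free graphs are generically stress free is $(0.451\ldots+o(1))\,t\sqrt{\log t}$. The constant is $\sqrt2$ times Thomason's constant. We also settle the next exact case: $K_9$-minor-free graphs are 8-stress free, and they are 7-stress free unless they have a $K_{1,2,2,2,2,2}$ minor. Both results also hold for exterior algebraic shifting.

## 1. Introduction

Call a graph *$d$-independent* if it is generically $d$-stress free, and *$d$-dependent* otherwise. Let $\sigma(G)$ be the least $d$ for which $G$ is $d$-independent, and put
$$s(t)=\max\{\sigma(G): G\text{ has no }K_t\text{ minor}\}.$$
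Logarithms are natural. Define
$$\alpha=\max_{0<u<1}\frac{u}{2\sqrt{-\log(1-u)}}=0.319\ldots,\qquad \beta=\sqrt2\,\alpha=\max_{0<u<1}\frac{u}{\sqrt{-2\log(1-u)}}=0.451\ldots$$

### Previous results

Extending Gluck's theorem on planar graphs, Nevo [Ne] proved that $s(t)=t-2$ for $2\le t\le6$. He noted that this fails for $t\ge8$.

Albar and Gonçalves [AG] proved that $s(7)=5$, and that graphs with neither a $K_8$ nor a $K_{2,2,2,2,2}$ minor are 6-independent. Their results also give $s(8)=7$.

For $t\ge9$, the best upper bounds I know of come from the fact that $d$-degenerate graphs are $d$-independent. With the edge bound of Song and Thomas [ST], this gives $s(9)\le13$. Thomason [Th] proved that the extremal number of edges per vertex in $K_t$-minor-free graphs is $(\alpha+o(1))t\sqrt{\log t}$, which gives
$$s(t)\le(2\alpha+o(1))\,t\sqrt{\log t}.$$
For a general excluded minor with $t$ vertices and large average degree $D$, the theorem of Thomason and Wales [TW] similarly gives $(2\alpha+o(1))t\sqrt{\log D}$.

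### New results

**Theorem 1.** *As $t\to\infty$,*
$$s(t)=(\beta+o(1))\,t\sqrt{\log t}.$$
*Moreover, for each $\varepsilon>0$ there is $D_0$ with the following property. If $H$ has $t$ vertices and average degree $D\ge D_0$, then every graph $G$ with no $H$ minor satisfies $\sigma(G)\le(\beta+\varepsilon)t\sqrt{\log D}$.*

**Theorem 2.** *Every graph with neither a $K_9$ nor a $K_{1,2,2,2,2,2}$ minor is 7-independent. Every graph with no $K_9$ minor is 8-independent.*

Both excluded graphs are 7-dependent, by the edge count (F1) below, and $K_{1,2,2,2,2,2}$ has no $K_9$ minor. Hence $s(9)=8$.

We prove both theorems simultaneously for Kalai's hyperconnectivity [Ka], where "$d$-independent" means "$d$-acyclic". For symmetric or exterior shifting $\Delta$, one has $\chi(\Delta(G))=\sigma(G)+1$. So Theorem 1 also gives the asymptotically correct form of Nevo's Hadwiger-type bound on $\chi(\Delta(G))$.

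### Method and credit

Edge density alone cannot improve the constant $2\alpha$. For example, $K_{d+2,d+2}$ is $d$-dependent and has only about $d/2$ edges per vertex. We use instead the graphon functional
$$I(W)=\iint-\log(1-W)\in[0,\infty].$$
Section 3 shows that a stress forces $I$ to be large. Section 4 shows that large $I$ forces minors. Section 5 reduces arbitrary graphs to dense, highly connected ones.

The division into dense and sparse cases and the use of random branch sets come from [Th] and [TW]; see also Myers [My]. The use of symmetry and sharp thresholds in Lemma 7 comes from coding theory [K+, KCP]. A related capacity theorem for tensor codes appears in [PSZ].

Section 6 proves Theorem 2, using ideas from [AG] and [ST]. It relies on a published computer-assisted lemma of [ST], and needs no new computation.

## 2. Stress matrices and critical graphs

For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$. Write $N[x]=N(x)\cup\{x\}$.

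Fix one of two settings.

* **Rigidity:** the matrices $\Omega$ below are symmetric, and $\hat d=d+1$.
* **Hyperconnectivity:** they are skew-symmetric, and $\hat d=d$.

For $G=(V,E)$ and $P\in\mathbb R^{V\times\hat d}$, let
$$Z(G,P)=\{\Omega\in\mathbb R^{V\times V}:\ \Omega P=0,\ \ \Omega_{uv}=0\text{ for distinct nonadjacent }u,v\}.$$
Let $z_d(G)$ be its dimension for generic $P$, meaning that the entries of $P$ are algebraically independent over $\mathbb Q$. Then $z_d(G)\le\dim Z(G,P)$ for every $P$.

The graph $G$ is $d$-independent exactly when $z_d(G)=0$. For hyperconnectivity this is the definition. For rigidity, write $P=\Lambda[\mathbf 1\ p]$ with $\Lambda$ diagonal. The matrices $\Lambda\Omega\Lambda$ are then the usual stress matrices of $(G,p)$. Independence is preserved by taking subgraphs and by increasing $d$.

We use three known facts, valid in both settings.

**(F1)** If $G$ has $n\ge d+1$ vertices, then $z_d(G)\ge e(G)-dn+\binom{d+1}2$.

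**(F2)** If $G$ is $d$-dependent and $0\le m\le d$, then $z_{d-m}(G)\ge\binom{m+2}2$.

To see (F2), recall that $Z(G,P)$ is dual to the degree-two part of the face ring modulo $\hat d$ generic linear forms. So $z_d(G)$ counts the edges of $\Delta(G)$ disjoint from $\{1,\dots,d\}$ [Ka, Le, Ne]. If there is one such edge, the shifted graph $\Delta(G)$ contains every pair from $\{1,\dots,d+2\}$.

**(F3)** If an edge $e$ lies in at most $d-1$ triangles and $G/e$ is $d$-independent, then $G$ is $d$-independent. This is due to Whiteley [Wh] for rigidity and to Nevo [Ne] for hyperconnectivity.

Call $G$ *$d$-critical* if it is $d$-dependent but no proper minor is. A *clique minor rooted at $S$* is a family of $|S|$ disjoint, connected, pairwise adjacent vertex sets, each containing one vertex of $S$.

**Lemma 3.** *Let $d\ge1$ and let $G=(V,E)$ be $d$-critical.*

1. *Every edge lies in at least $d$ triangles, and $\delta(G)\ge d+1$.*
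2. *Every subgraph with $m$ vertices has at most $dm$ edges.*
3. *If $A\neq\emptyset$ and $s=|N(A)|\le d$, then $G[A]$ is $(d-s)$-dependent.*
4. *Let $C\neq\emptyset$ and $S$ be disjoint, with $N(C)\subseteq S$, $|S|\le d$ and $C\cup S\ne V$. Then $G-C$ has no clique minor rooted at $S$.*

*Proof.* There are no isolated vertices, so (1) follows from (F3). Part (2) is trivial for $m\le d$. For larger $m$, delete one edge and apply (F1).

Take a generic $P$ and a nonzero $\Omega\in Z(G,P)$. By minimality, $\Omega$ is nonzero on every edge. Subscripts will denote submatrices.

(3) Put $S=N(A)$. Then $\Omega_{AA}P_A+\Omega_{AS}P_S=0$. Let the columns of $K$ be a basis of $\ker P_S$ defined over the field $\mathbb Q(P_S)$. Then $P_AK$ is a generic matrix with $\hat d-s$ columns, and $\Omega_{AA}P_AK=0$. By (1), $G[A]$ has an edge, so $\Omega_{AA}\ne0$.

(4) Put $Y=\Omega_{SC}P_C$ and $M=P_C^T\Omega_{CC}P_C$. Transposing $\Omega_{CS}P_S=-\Omega_{CC}P_C$ and multiplying by $P_C$ gives $P_S^TY=-M$.

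Choose $R$ with $P_SR=\mathrm{Id}$. Then $Y=-R^TM$. Since $M=\pm M^T=\mp Y^TP_S$, we also have $MRP_S=M$. Hence $X=R^TMR$ has the same symmetry type as $\Omega$ and satisfies $XP_S=-Y$. So the nonzero matrix
$$\begin{pmatrix}\Omega_{CC}&\Omega_{CS}\\ \Omega_{SC}&X\end{pmatrix}$$
annihilates $P_{C\cup S}$. Thus $G[C\cup S]$, with $S$ completed to a clique, is $d$-dependent. A clique minor of $G-C$ rooted at $S$ would make this graph a proper minor of $G$. ∎

### Graph limits

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. For a sequence of graphs $G$ of order $n\to\infty$, write $G\to W$ if, after the vertices are suitably ordered, the adjacency step functions converge to $W$ in cut norm. We suppress sequence indices.

Define a random set $B(L,W)\subseteq[L]^2$ as follows. Choose independent uniform $\xi_1,\dots,\xi_L,\zeta_1,\dots,\zeta_L\in[0,1]$, and include each $(i,j)$ independently with probability $W(\xi_i,\zeta_j)$.

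We use these standard facts [Lo, Chapters 10–11].

* Every sequence of graphs with $n\to\infty$ has a convergent subsequence.
* If $G\to W$ and $L$ is fixed, the bipartite graph between two random disjoint $L$-tuples of distinct vertices converges in distribution to $B(L,W)$.

## 3. A stress forces $I(W)$ to be large

**Proposition 4.** *Suppose $G\to W$, each $G$ is $d$-dependent, and $d/n\to x>0$. Then $I(W)\ge x^2/\beta^2$.*

Note that $x\le1$. Fix $0<y<x$. For an integer $L\ge1/y$, put $k=\lfloor yL\rfloor$, and let $P_1,P_2$ be jointly generic $L\times k$ matrices. For a set of cells $F\subseteq[L]^2$, define
$$\nu(F)=\dim\{X\in\mathbb R^{L\times L}:\operatorname{supp}X\subseteq F,\ XP_2=0,\ P_1^TX=0\}.$$
This is the nullity function of a linear matroid on $[L]^2$, the bipartite rigidity matroid of [KNN]. It is invariant under row and column permutations. Adding or deleting one cell changes it by at most one.

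**Lemma 5.** *Under the hypotheses of Proposition 4, $\mathbb E\,\nu(B(L,W))\ge(x-y)^2L^2$ for every $L\ge1/y$.*

*Proof.* Put $d'=\lceil yn\rceil$. By (F2),
$$z_{d'}(G)\ge\big((x-y)^2/2+o(1)\big)n^2.$$

Randomly choose $b=\lfloor n/L\rfloor$ disjoint blocks of $L$ vertices. Specialize $P$ to a block-diagonal matrix with jointly generic $L\times k$ blocks $P_1,\dots,P_b$, padded with zero rows and columns. This is possible because $bk\le d'$.

If $\Omega P=0$, each off-diagonal block satisfies $\Omega_{ij}P_j=0$ and $P_i^T\Omega_{ij}=0$. The diagonal blocks and the leftover rows contain at most $2Ln$ entries. Writing $F_{ij}$ for the edge set between blocks $i$ and $j$, we get
$$z_{d'}(G)\le\sum_{i<j}\nu(F_{ij})+2Ln.$$
Take expectations, divide by $n^2/(2L^2)$, and let $n\to\infty$. ∎

**Lemma 6.** *For every $F\subseteq[L]^2$ we have $\nu(F)\le\varphi(|F|)$, where $\varphi(u)=\max(0,\sqrt u-k+1)^2$.*

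*Proof.* We use induction on $|F|$, the empty case being clear. Some nonempty row or column contains $a\le\sqrt{|F|}$ cells of $F$. Indeed, either there are at least $\sqrt{|F|}$ nonempty rows, or every column has fewer than $\sqrt{|F|}$ cells.

Any $k$ rows of $P_1$, or of $P_2$, are independent. So the corresponding row or column of $X$ lies in a space of dimension $\max(0,a-k)$. Therefore
$$\nu(F)\le\varphi(|F|-a)+\max(0,a-k).$$
This suffices if $a\le k$. If $a>k$, then $|F|-a\ge(a-1)^2$. On the interval $[|F|-a,|F|]$ we thus have
$$\varphi'\ge1-\frac{k-1}{a-1}\ge1-\frac ka.$$
Hence $\varphi(|F|)-\varphi(|F|-a)\ge a-k$. ∎

We next need a sharp threshold statement. Let $g(p)$ be the probability of an increasing event determined by finitely many independent coins of bias $p$. Let $I_i$ be the probability that coin $i$ is pivotal. Russo's formula and Talagrand's inequality [Ta] give
$$g'=\sum_iI_i\ge c_0\,g(1-g)\log\frac1{\max_iI_i},$$
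where $c_0>0$ is absolute.

Suppose the event is invariant under a permutation group whose orbits on the coins all have size at least $m$. Then $\max_i I_i\le g'/m$. So either $g'\ge\sqrt m$ or $g'\ge\frac{c_0}2g(1-g)\log m$. In both cases the derivative of $\log(g/(1-g))$ is at least a constant times $\log m$. Thus:

> **(S)** For fixed $0<p<p_1<1$ and $c>0$, if $g(p)\ge c$ and $m\to\infty$, then $g(p_1)\to1$.

**Lemma 7.** *Let $W'$ be constant on the boxes of the uniform $M\times M$ grid. Suppose $-\log(1-W')$ takes positive rational values and $I(W')<y^2/\beta^2$. Then $\mathbb E\,\nu(B(L,W'))=o(L^2)$ as $L\to\infty$ through multiples of $M$.*

*Proof.* Write the value of $1-W'$ on box $\tau$ as $(1-p_0)^{m_\tau}$, with positive integers $m_\tau$ and a common $p_0\in(0,1)$. Choose $p_1\in(p_0,1)$ such that
$$M^{-2}\sum_\tau m_\tau\log\frac1{1-p_1}<\frac{y^2}{\beta^2}.\tag{1}$$

Divide $[L]^2$ into the corresponding $M^2$ equal boxes. Give each cell in box $\tau$ its own $m_\tau$ coins of bias $p$. Let $F(p)$ be the set of cells with at least one head.

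In $B(L,W')$, each row or column class has size $L/M$ up to an expected error $O(\sqrt L)$. So $B(L,W')$ and $F(p_0)$ can be coupled, up to permutations, to differ in $o(L^2)$ cells on average. It suffices to prove $\mathbb E\,\nu(F(p_0))=o(L^2)$.

For a set $T$ of boxes, let $F_T(p)$ be the part of $F(p)$ inside $T$. Call $T$ *heavy* if
$$\limsup_L\,\mathbb E\,\nu(F_T(p))/L^2>0\quad\text{for some }p<p_1.$$
If the lemma fails, there is an inclusion-minimal heavy set $T$. Fix $p<p_1$, $c>0$ and a subsequence on which $\mathbb E\,\nu(F_T(p))\ge2cL^2$.

For $\tau\in T$ and a cell $e\in\tau$, let $g_\tau(p)$ be the probability that $e$ lies in the matroid closure of $F_T(p)\setminus\{e\}$. This does not depend on the choice of $e$.

By minimality, $\mathbb E\,\nu(F_{T\setminus\{\tau\}}(p))=o(L^2)$. Deleting coloops does not change nullity, and any other deletion lowers it by at most one. So, for large $L$, the expected number of non-coloops of $F_T(p)$ in $\tau$ is at least $cL^2$. In particular, $g_\tau(p)\ge c$.

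The event defining $g_\tau$ is increasing and does not involve the coins of $e$. It is invariant under the row and column permutations that preserve the classes and fix $e$. Every other cell has an orbit of size at least $L/M-1$. By (S), $g_\tau(p_1)\to1$ for every $\tau\in T$.

Thus, in expectation, $F_T(p_1)$ spans all but $o(L^2)$ cells of $\bigcup T$. Hence
$$\operatorname{rank}\Big(\bigcup T\Big)\le\mathbb E|F_T(p_1)|+o(L^2).$$
Put $\theta=|T|/M^2$, and let $q>0$ be the average of $(1-p_1)^{m_\tau}$ over $\tau\in T$. The last inequality says that $\nu(\bigcup T)\ge(\theta q-o(1))L^2$. By Lemma 6,
$$\theta q\le\max(0,\sqrt\theta-y)^2.$$
So $u=y/\sqrt\theta$ is less than 1, and $q\le(1-u)^2$. Jensen's inequality now gives
$$M^{-2}\sum_{\tau\in T}m_\tau\log\frac1{1-p_1}\ \ge\ \theta\log\frac1q\ \ge\ y^2\,\frac{-2\log(1-u)}{u^2}\ \ge\ \frac{y^2}{\beta^2}.$$
This contradicts (1). ∎

*Proof of Proposition 4.* Suppose not, and choose $0<y<x$ with $I(W)<y^2/\beta^2$. Approximate $-\log(1-W)$ in $L^1$ by positive rational grid functions. Since $w\mapsto1-e^{-w}$ is 1-Lipschitz on $[0,\infty)$, we obtain $W'$ as in Lemma 7 with $\|W-W'\|_1\le(x-y)^2/2$. The natural coupling gives
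$$\mathbb E\,\nu(B(L,W))\le\mathbb E\,\nu(B(L,W'))+(x-y)^2L^2/2.$$
For large multiples $L$ of $M$, this contradicts Lemmas 5 and 7. ∎

## 4. Large $I(W)$ forces minors

**Proposition 8.** *Fix $c>0$. Suppose $G\to W$, each $G$ is $cn$-connected, and $0<J<I(W)$. Let $H$ be an accompanying sequence of graphs with $t$ vertices and average degree $D\to\infty$, such that $t\sqrt{\log D}\le n\sqrt J$. Then $H$ is eventually a minor of $G$.*

*Proof.* **Parameters.** Fix $J_1$ with $J<J_1<I(W)$. Let $q_{ij}$ be the average of $1-W$ on box $(i,j)$ of the $M\times M$ grid. Along dyadic grids these averages converge almost everywhere to $1-W$. By Fatou's lemma, we can fix a large $M$ and a small $\eta>0$ with
$$M^{-2}\sum_{i,j}-\log(q_{ij}+\eta)>J_1,\qquad \sqrt{\frac{(1+\eta)J}{(1-\eta)J_1}}<1-3\eta.$$

Partition $V(G)$ into $M$ nearly equal intervals $V_1,\dots,V_M$. The proportion of nonadjacent pairs in $V_i\times V_j$ tends to $q_{ij}$. Let $q_i(v)$ be the larger of $\eta$ and the proportion of $V_i$ not adjacent to $v$. Put
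$$w(v)=-\frac1M\sum_i\log q_i(v)\in[0,\log(1/\eta)].$$
By Jensen's inequality, the average of $w$ has lower limit greater than $J_1$. Set
$$\ell=\left\lceil\sqrt{\frac{(1+\eta)\log D}{(1-\eta)J_1}}\,\right\rceil,\qquad m=\left\lfloor\frac{(1-2\eta)n}\ell\right\rfloor.$$
Then $\ell\to\infty$, $\ell=O(\sqrt{\log n})$, and eventually $t\le(1-\eta)m$.

**Two random tuples.** Let $A$ and $B$ be independent $\ell$-tuples of independent uniform vertices. Call a tuple *balanced* if it has at least $(1-\eta)\ell/M$ entries in each $V_i$, and its entries have total $w$-weight at least $J_1\ell$. By the law of large numbers, $A$ is balanced with probability $1-o(1)$.

Let $U(A)$ be the set of vertices adjacent to no entry of $A$. Conditioning on the parts that contain the entries gives
$$\Pr(A\text{ balanced},\ v\in U(A))\le\prod_iq_i(v)^{(1-\eta)\ell/M}=e^{-(1-\eta)\ell w(v)}.$$
Consequently the quantity
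$$\Phi(A)=\frac1n\sum_{v\in U(A)}e^{(1-\eta)\ell w(v)}$$
satisfies $\mathbb E[\Phi(A)\mathbf 1_{A\text{ balanced}}]\le1$. Call $A$ *good* if it is balanced and $\Phi(A)\le\ell$. By Markov's inequality, $A$ is good with probability $1-o(1)$.

Call a pair of tuples *defective* if both are good and no edge joins them. For a fixed good $A$,
$$\Pr(B\text{ balanced},\ B\subseteq U(A))\le e^{-(1-\eta)J_1\ell^2}\;\mathbb E\prod_{b\in B}\Big(\mathbf 1_{b\in U(A)}e^{(1-\eta)\ell w(b)}\Big).$$
The expectation on the right is $\Phi(A)^\ell\le\ell^\ell$. So $(A,B)$ is defective with probability at most $\ell^\ell D^{-1-\eta}=o(1/D)$.

**Choosing the branch sets.** Order $V(G)$ uniformly at random, and cut the first $m\ell$ vertices into $m$ tuples. Any two of these have the law of $(A,B)$ conditioned on all entries being distinct, an event of probability $1-o(1)$. So with probability $1-o(1)$, there are $(1-o(1))m$ good tuples and $o(m^2/D)$ defective pairs.

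Let $R$ be a final segment of the ordering, whose length is an independent $\mathrm{Bin}(n,\eta)$ variable. Then $R$ contains each vertex independently with probability $\eta$.

By Menger's theorem, any two vertices are joined by at least $cn$ internally disjoint paths. At least $cn/2$ of them have at most $2/c$ internal vertices. By Chernoff's bound there is a constant $c_1>0$ such that, with probability $1-o(1)$:

* $R$ is disjoint from the tuples;
* every vertex has at least $c_1n$ neighbours in $R$;
* any two vertices are joined by at least $c_1n$ internally disjoint paths, each with at most $2/c$ internal vertices, all in $R$.

Fix an outcome with all these properties. Assign distinct good tuples to the vertices of $H$ uniformly at random. The expected number of edges of $H$ assigned a defective pair is $(tD/2)\cdot o(1/D)=o(t)$. Fix an assignment with at most $t$ such edges.

**Connecting the branch sets.** Process the assigned tuples in turn. While only $o(n)$ vertices of $R$ have been used, every vertex has at least $c_1n/2$ unused neighbours in $R$. So for any vertex set, some unused vertex of $R$ is adjacent to at least a $c_1/2$ fraction of it.

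We can therefore dominate the current tuple greedily with $O(\log\ell)$ unused vertices of $R$. Join these consecutively by short paths with unused interiors in $R$. This extends the tuple to a connected set. Finally, repair each defective edge of $H$ with one more short path.

The procedure uses $O(t\log\ell)=O(n\log\ell/\ell)=o(n)$ vertices of $R$, so it can be completed. It produces an $H$ minor. ∎

## 5. Proof of Theorem 1

The first lemma provides high connectivity. By Lemma 3(3), it does so at a small cost in dimension.

**Lemma 9.** *Let $k\ge1$ and $\delta(G)\ge8k$. There is a nonempty set $A$ with $|N(A)|\le4k$ such that $G[A]$ is a spanning subgraph of a $k$-connected minor $G^*$ of $G$.*

*Proof.* Choose a smallest nonempty $A$ with $|N(A)|\le4k$. The whole vertex set qualifies, so $A$ exists. Put $S=N(A)$. The degree bound gives $|A|>4k$.

We claim that $S$ can be matched into $A$. Otherwise, by Hall's theorem, some $S_0\subseteq S$ has a neighbour set $T$ in $A$ with $0<|T|<|S_0|$. Then $A\setminus T$ is nonempty and its neighbourhood lies in $(S\setminus S_0)\cup T$. This contradicts minimality.

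Contract such a matching in $G[A\cup S]$, obtaining a graph $G^*$ on $A$. Suppose a set $Y$ with $|Y|<k$ separates $G^*$ into nonempty sets $A_1,A_2$. Let $S_1,S_2,S_Y$ be the parts of $S$ matched into $A_1,A_2,Y$. We may assume $|S_1|\le2k$. Then $N_G(A_1)\subseteq Y\cup S_Y\cup S_1$ has size at most $4k$, again contradicting minimality. ∎

**Lemma 10.** *For each $\gamma>0$ there are $c,C>0$ such that the following holds for large $d$. Let $G^*$ be $\lfloor\gamma d\rfloor$-connected, with $n\ge Cd$ vertices. Suppose it has a spanning subgraph $G_0$ with no isolated vertices and at most $dn$ edges, each lying in at least $d/2$ triangles of $G_0$. Then $G^*$ has a $cd$-connected minor with at most $Cd$ vertices and at least $3d^2$ edges.*

*Proof.* Put $a=\lfloor d/16\rfloor$ and $r=7000$. A *piece* is an $a$-connected subgraph with at most $4d$ vertices. Take a maximal family of disjoint pieces.

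**Case 1: the family has fewer than $r$ members.** Let $X$ be the union of their vertex sets. At least $n/2-4rd$ vertices outside $X$ have degree at most $4d$ in $G_0$.

Each such vertex $v$ has at least $d/4$ neighbours in $X$. Otherwise $N_{G_0}(v)\setminus X$ induces a nonempty graph of minimum degree at least $d/4$. By Mader's theorem, average degree at least $4a$ forces an $a$-connected subgraph [Di, §1.4]. This would be a further piece.

So each such $v$ has at least $d/(4r)$ neighbours in a single piece. If $C$ is large, $12rd$ of these vertices use the same piece. Together with that piece, they form a $\min(a,d/(4r))$-connected graph with $O(d)$ vertices and at least $3d^2$ edges.

**Case 2: there are disjoint pieces $Q_1,\dots,Q_r$.** Let $g=\lfloor c'd\rfloor$, where the constant $c'>0$ is small enough that $rg\le\lfloor\gamma d\rfloor$ and $400rg\le a/2$. Choose $g$ vertices in each of $Q_2,\dots,Q_r$. By Menger's theorem, there are $(r-1)g$ disjoint paths from $Q_1$ to these vertices.

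After the deletion of at most $a/2$ vertices, a piece remains connected and has minimum degree at least $a/2$. No vertex has more than three neighbours on a shortest path. So shortest paths in what remains have at most $24d/a\le400$ vertices.

For $i=1,\dots,r$ in turn, reroute the paths as follows. For each path meeting $Q_i$, discard the segment between its first and last vertices in $Q_i$. Then rejoin these pairs greedily by disjoint paths inside $Q_i$, each with at most 400 vertices. At most $400rg\le a/2$ vertices have to be avoided at any time.

This preserves the ends of the paths, and adds no vertices from earlier pieces. So the final paths use at most $a/2$ vertices of each piece.

Let $Q_i'$ be $Q_i$ minus the paths. It is $(a/2)$-connected and has at least $a^2/8$ edges. Contract each path to one vertex. A path ending in $Q_i$ becomes a vertex with at least $a/2$ neighbours in each of $Q_1'$ and $Q_i'$.

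These vertices together with the $Q_i'$ form a $g$-connected minor. It has $O(d)$ vertices and at least $ra^2/8\ge3d^2$ edges. ∎

### The upper bound

Suppose the second assertion of Theorem 1 fails for some $\varepsilon>0$. Then there is a sequence of pairs $(H,G)$ with $D\to\infty$, where $G$ has no $H$ minor and is $d$-dependent for
$$d=\lfloor(\beta+\varepsilon)t\sqrt{\log D}\rfloor.$$
Passing to minors, we may assume that $G$ is $d$-critical.

Choose $0<\gamma<1/8$ with $(1-4\gamma)(\beta+\varepsilon)>\beta$, and put $k=\lfloor\gamma d\rfloor$. Take $A$ and $G^*$ from Lemma 9, and let $n=|A|$. Then $n\ge d/2$. By Lemma 3(3), $G^*$ is $(d-4k)$-dependent. After passing to a subsequence, $n/d$ either converges or tends to infinity.

**Suppose $n/d$ converges.** We may assume $G^*\to W$. Put $x=\lim(d-4k)/n>0$. By Proposition 4,
$$\lim\frac{t\sqrt{\log D}}n=\frac{x}{(1-4\gamma)(\beta+\varepsilon)}<\frac x\beta\le\sqrt{I(W)}.$$
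The connectivity of $G^*$ is linear in $n$. So Proposition 8 gives an $H$ minor, a contradiction.

**Suppose $n/d\to\infty$.** By Lemma 3(1) and (2), Lemma 10 applies with $G_0=G[A]$. It gives minors $G'$ of order $n'=\Theta(d)$, with linear connectivity and at least $3d^2$ edges.

We may assume $G'\to W$ and $d/n'\to x>0$. Then $I(W)\ge\iint W\ge6x^2$. Since $\beta>1/\sqrt6$,
$$\lim\frac{t\sqrt{\log D}}{n'}=\frac x{\beta+\varepsilon}<\sqrt{I(W)}.$$
Proposition 8 again gives a contradiction.

This proves the second assertion. Taking $H=K_t$ gives $s(t)\le(\beta+o(1))t\sqrt{\log t}$.

### The lower bound

Let $u$ attain the maximum defining $\beta$, and put $p=1-(1-u)^2$. By Bollobás, Catlin and Erdős [BCE], with high probability the largest complete minor of $G(n,p)$ has order
$$(1+o(1))\,n\sqrt{\frac{-\log(1-p)}{\log n}}.$$
Fix a small $\varepsilon>0$, and take
$$n=\left\lfloor\frac{(1-\varepsilon)\,t\sqrt{\log t}}{\sqrt{-2\log(1-u)}}\right\rfloor.$$
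For large $t$, there is then a $K_t$-minor-free graph with $n$ vertices and $(p+o(1))n^2/2$ edges. For $d=\lfloor(u-\varepsilon)n\rfloor$,
$$dn-\binom{d+1}2=\big(1-(1-u+\varepsilon)^2+o(1)\big)\frac{n^2}2,$$
which is smaller than the number of edges. By (F1), the graph is $d$-dependent. Letting $\varepsilon\to0$ gives $s(t)\ge(\beta-o(1))t\sqrt{\log t}$. ∎

## 6. Proof of Theorem 2

### Cited results

Below, $K_7\cup K_1$ denotes a disjoint union.

**(T1)** A graph on $n\ge7$ vertices with no $K_7$ minor has at most $5n-15$ edges [Ma]. A graph on $n\ge9$ vertices with no $K_9$ minor has at most $7n-27$ edges [ST].

**(T2)** (Song and Thomas [ST, Lemma 3.7], computer-assisted.) Let $\Gamma$ have between 9 and 13 vertices, minimum degree at least 7, and no $K_7\cup K_1$ minor. Then (A) and (B) hold.

**(A)** Either $\Gamma\cong K_{1,2,2,2,2}$, or there are distinct vertices $a_1,b_1,a_2,b_2$ such that:

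* $a_1a_2$ and $b_1b_2$ are non-edges;
* for $i=1,2$, the vertices $a_i,b_i$ are adjacent and have at most four common neighbours;
* $\Gamma+a_1a_2+b_1b_2$ has a $K_8$ minor.

**(B)** Let $A_1,A_2$ be vertex sets of size at least five, neither a clique, whose union contains every vertex of degree at most $|V(\Gamma)|-2$. Then one of the following holds.

* **(B1)** There are $a_i\in A_i$ such that joining $a_i$ to the rest of $A_i$, for $i=1,2$, gives a graph with a $K_8$ minor.
* **(B2)** Some adjacent $a_1\in A_1\setminus A_2$ and $a_2\in A_2\setminus A_1$ have at most five common neighbours.
* **(B3)** One of $A_1,A_2$ contains the other, and $\Gamma+ab$ has a $K_7\cup K_1$ minor for all distinct nonadjacent $a,b\in A_1\cap A_2$.

**(T3)** (The two paths theorem; see [RST, (2.4)].) For distinct vertices $v_1,\dots,v_4$ of a graph, one of the following holds.

* There are disjoint $v_1$–$v_3$ and $v_2$–$v_4$ paths.
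* Some nonempty vertex set avoiding $v_1,\dots,v_4$ has at most three neighbours.
* The graph can be drawn without crossings in a disc, with $v_1,\dots,v_4$ on the boundary in order.

### The proof

Let $d\in\{7,8\}$, and let $G=(V,E)$ be $d$-critical with no $K_9$ minor. It suffices to show that $d=7$ and that $G$ has a $K_{1,2,2,2,2,2}$ minor. By Lemma 3, every edge lies in at least seven triangles. Call a vertex *small* if its degree is at most 13.

**Step 1. If $x$ is small, every component $K$ of $G-N[x]$ contains a small vertex.**

Suppose not. Choose an inclusion-minimal nonempty $C\subseteq K$ such that $G-C-x$ contains $|N(C)|$ disjoint paths from $N(C)$ to $N(x)$. One-vertex paths are allowed, so $K$ qualifies.

Put $T=N(C)$, $k=|T|\le13$ and $c=|C|$. All vertices of $C$ have degree at least 14. Hence $c+k\ge15$, and at least $7c+e(C,T)/2$ edges meet $C$. By (T1), $k\ge4$.

Contract the paths onto their set of ends $S\subseteq N(x)$. Each vertex of $N(x)$ has at most five non-neighbours in $N(x)$, so $G[S]$ has minimum degree $\delta\ge k-6$. Contract $x$ into a vertex attaining this minimum. The number of edges on $S$ is now at least
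$$\frac{k\delta}2+k-1-\delta\ge\frac{k(k-6)}2+5.\tag{2}$$
Applying (T1) to the resulting minor on $C\cup S$ gives
$$e(C,T)\le36-(k-10)^2.\tag{3}$$

Suppose $T$ can be matched into $C$. Each matching edge $vu$, with $v\in T$ and $u\in C$, lies in seven triangles inside $C\cup T$. So
$$|N(v)\cap C|+|N(u)\cap T|\ge9.$$
Summing over the matching gives $e(C,T)\ge9k/2$. This contradicts (3), because $k^2-\frac{31}2k+64>0$ for all $k$.

So there is a minimal set $T_0\subseteq T$ violating Hall's condition. Its neighbour set $U$ in $C$ is nonempty, has size $|T_0|-1$, and can be matched into $T_0$. We have $N(C\setminus U)\subseteq(T\setminus T_0)\cup U$. Extending the paths along this matching shows that $C\setminus U$ would qualify if it were nonempty. Hence $C=U$ and $c<k$.

Now $2\le c\le12$ and $e(C,T)\ge c(15-c)$. For $4\le c\le11$ this exceeds 36, contradicting (3). For $c\in\{3,12\}$ it equals 36 while $k\ge12$, again contradicting (3).

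So $c=2$ and $k=13$, and $C$ consists of two adjacent vertices joined to all of $T$. By (2), the contracted graph on $S$ has more than $50=5\cdot13-15$ edges, so it has a $K_7$ minor. Together with $C$ this gives a $K_9$ minor, a contradiction.

**Step 2. There are a small vertex $x$ and a component $K$ of $G-N[x]$ such that $N[z]=N[x]$ for every $z\in N(x)\setminus N(K)$.**

A vertex of minimum degree is small by (T1). It has a non-neighbour, since otherwise $G$ is complete and contains $K_9$. So we can choose a small vertex $x_0$ and a component $K_0$ of $G-N[x_0]$ with $|K_0|$ minimum.

Let $x$ have the least degree in $G$ among the vertices of $K_0$. It is small by Step 1. Let $K$ be the component of $G-N[x]$ containing $x_0$. Then $N[x_0]\subseteq K\cup N(K)$.

Let $z\in N(x)\setminus N(K)$. Then $z\notin N[x_0]$, so $z\in K_0$. A component of $G-N[x]$ adjacent to $z$ would avoid $N[x_0]$, and so would lie in $K_0\setminus\{x\}$. This contradicts the minimality of $K_0$. Hence $N[z]\subseteq N[x]$, and equality follows from the choice of $x$.

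**Notation and two consequences.** Fix these $x$ and $K$, and put $\Gamma=G[N(x)]$. It has minimum degree at least 7 and is not complete, so its order $n$ satisfies $9\le n\le13$. Let $M$ be the set of vertices of $\Gamma$ that have a non-neighbour in $\Gamma$. Then $M$ is not a clique, and $M\subseteq N(K)$.

First, *$\Gamma$ has no $K_7\cup K_1$ minor.* Suppose $\Gamma-y$ has a $K_7$ minor. We can make $y$ adjacent to the rest of $\Gamma$, by contracting $K$ into $y$ if $y\in M$. Together with $x$, this gives a $K_9$ minor. So (T2) applies to $\Gamma$, and every clique of $\Gamma$ has at most six vertices.

Second, *$|M|\ge8$.* Suppose not, and take $y\in M$. Each vertex of $\Gamma$ has at most $n-8$ non-neighbours, and $y$ has at least one. So $\Gamma-y$ has fewer than $3(n-8)$ non-edges. Since
$$\binom{n-1}2-3(n-8)-\big(5(n-1)-15\big)=\frac{(n-9)(n-10)}2\ge0,$$
(T1) gives a $K_7$ minor in $\Gamma-y$, a contradiction.

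**Step 3. Let $C,X$ be disjoint nonempty subsets of $V\setminus N[x]$, with $X$ connected. Let $w\in X$ and $A\subseteq N(x)$ satisfy $N(C)\subseteq A\cup\{w\}$ and $M\subseteq A\cup N(X)$. Then $A$ is not a clique, and $|A|\ge5$.**

In each excluded case we find a clique minor of $G-C$ rooted at $A\cup\{w\}$, contradicting Lemma 3(4).

If $A$ is a clique, then $|A|\le6$. Use the singletons of $A$ and the set $X\cup(N[x]\setminus A)$. The latter is connected because $M\setminus A\neq\emptyset$.

If $|A|\le4$, enlarge it within $N(x)$ to $A=\{s_1,s_2,s_3,s_4\}$. Let $f_i$ be the number of non-neighbours of $s_i$ in $A$. Then $s_i$ has at least $4+f_i$ neighbours among the at most nine vertices of $\Gamma-A$.

For $i<j\le3$, the vertices $s_i,s_j$ therefore have at least $f_i+f_j-1$ common neighbours in $\Gamma-A$. If $s_i,s_j$ are nonadjacent, this is at least the total number of non-edges within $\{s_1,s_2,s_3\}$. So we can choose distinct common neighbours for these non-edges. Add each to the branch set of one end of its non-edge, and add $x$ to the branch set of $s_4$.

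Let $Y$ be the unused part of $\Gamma-A$. At most three vertices of $\Gamma-A$ were used, so every $s_i$ has a neighbour in $Y$. Also $Y\cap M\ne\emptyset$, because $|M|\ge8$. The vertices of $Y\cap M$ have neighbours in $X$, and those of $Y\setminus M$ are adjacent to all of $Y\cap M$. So $X\cup Y$ is connected, and serves as the branch set of $w$.

**Step 4. $G-N[x]$ is connected and has no cut vertex.**

Otherwise we define disjoint connected sets $X_1,X_2$ as follows, and put $A_i=N(X_i)\cap N(x)$.

* If $G-N[x]$ is disconnected, let $X_1=K$ and let $X_2$ be another component. Then $M\subseteq A_1$, and $A_2\subseteq A_1$ by Step 2. Step 3 applies to $A_2$ with $(C,X)=(X_2,K)$.
* If $G-N[x]$ is connected with a cut vertex $w$, let $X_1$ be a component of $K-w$ and let $X_2=K\setminus X_1$. Step 3 applies to $A_1$ with $(C,X)=(X_1,X_2)$. It applies to $A_2$ with $(C,X)=(X_2\setminus\{w\},X_1\cup\{w\})$.

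In both cases $A_1,A_2$ satisfy the hypotheses of (B).

If (B1) holds, contract each $X_i$ into $a_i$. Together with $x$, this gives a $K_9$ minor.

If (B2) holds, we are in the second case, so $V\setminus N[x]=X_1\cup X_2$. Then $a_1,a_2$ have no common neighbour outside $N[x]$. The edge $a_1a_2$ lies in at most six triangles, a contradiction.

If (B3) holds, say with $A_2\subseteq A_1$, then $M\subseteq A_1$. Contract $X_2$ to add a missing edge $ab$ within $A_2$. For some $y$, the graph $(\Gamma+ab)-y$ has a $K_7$ minor. Contract $X_1$ into $y$ if $y\in M$. Together with $x$, this again gives a $K_9$ minor.

**Step 5. $\Gamma\cong K_{1,2,2,2,2}$.**

Otherwise take $a_1,b_1,a_2,b_2$ from (A). The edge $a_ib_i$ lies in at most five triangles within $N[x]$. So the set $U_i$ of common neighbours of $a_i,b_i$ in $K$ has size at least two.

By Step 4 and Menger's theorem, $K$ contains two disjoint $U_1$–$U_2$ paths. Use one to create the edge $a_1a_2$ and the other to create $b_1b_2$. Together with $x$, this gives a $K_9$ minor, a contradiction.

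**Step 6. Conclusion.**

An edge from $x$ to $M$ now lies in exactly seven triangles, so $d=7$. Write the parts of $\Gamma$ as $\{y\}$ and $\{a_i,a_i'\}$ for $1\le i\le4$. If $y\in N(K)$, contracting $K$ gives $K_{1,2,2,2,2,2}$, as required.

It remains to rule out $y\notin N(K)$. Put $R=\{a_1,a_2,a_1',a_2'\}$ and $G'=G[K\cup R]$, and apply (T3) to these four vertices in this order.

Disjoint $a_1$–$a_1'$ and $a_2$–$a_2'$ paths in $G'$ would turn $G[N[x]]$ into $K_{10}$ minus two disjoint edges. Contracting $a_3a_4$ would then give $K_9$. So the first outcome of (T3) does not hold.

Suppose $G'$ has a drawing in a disc as in (T3). Each vertex of $K$ has at most four neighbours outside $G'$. So $G'$ has an edge meeting $K$, and this edge lies in at least three triangles of $G'$. Two of them lie on the same side of the edge, so one encloses a vertex. The enclosed vertices avoid $R$ and have at most three neighbours in $G'$.

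In every case, therefore, there is a nonempty $C\subseteq K$ for which $T=N_{G'}(C)$ has size at most three. Choose $C$ with $|T|$ minimum.

There are $|T|$ disjoint $T$–$R$ paths in $G'-C$. Otherwise Menger's theorem gives a smaller separator $T'$, and the vertices reachable from $C$ in $G'-T'$ form a better choice of $C$. Take the paths to meet $R$ only at their ends.

These ends include at most one nonadjacent pair. If they include one, add an unused vertex of $R$ to one of the two corresponding paths. That vertex is adjacent to both ends. The paths are now pairwise adjacent connected sets. Together with
$$\{a_3,x\},\quad\{a_3'\},\quad\{a_4,y\},\quad\{a_4'\},$$
they form a clique minor of $G-C$ rooted at $S=T\cup\{a_3,a_3',a_4,a_4'\}$. We have $N_G(C)\subseteq S$, $|S|\le7$ and $x\notin C\cup S$. This contradicts Lemma 3(4), and completes the proof. ∎
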